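\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsthm,amsmath,amssymb,times,bm}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Res}{Res}
\newcommand{\hw}{\mathrm{hw}}
\newcommand{\mul}{\mathbf{Mult}}
\newcommand{\pmul}{\mathbf{PMult}}
\newcommand{\Gm}{\mathbb{G}_{\mathbf m}}
\newcommand{\ov}{\overline}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Main}[Thm]{Main Theorem}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
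\numberwithin{equation}{section}

\begin{document}
\title{Parabolic Geometric Multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berenstein and Li attached to a reductive group $G$ a monoidal category without unit, whose objects are positive varieties with potential over the Cartan subgroup. We embed it as an ideal in a category built from all parabolic Bruhat cells, and prove that the larger category is a coboundary monoidal category with unit. Its associator and commutor are subtraction-free birational maps, it has monoidal restriction functors to all Levi subgroups, and its tropicalization is a coboundary functor to the crystals of the Langlands dual group. The key step is a positive decomposition of the product of any two parabolic geometric crystals, which extends the geometric RSK correspondence to all types. As an application, tensor products with highest weights on arbitrary walls are decomposed by polytopes of the least possible dimension.
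\end{abstract}

\noindent\emph{Keywords:} Geometric crystals, Tensor multiplicities, Coboundary categories

\tableofcontents

\section{Introduction}

This paper has two aims:
\begin{itemize}
\item To extend the main theorem of Berenstein and Li \cite{BL} from the open Bruhat cell to all parabolic cells, and to supply their category with a unit, a commutor and restriction functors.
\item To identify the tropical limit of all this structure, and to derive from it multiplicity formulas with no superfluous variables.
\end{itemize}

Let $G$ be a split connected reductive group over $\mathbb Q$ with Cartan subgroup $H$, maximal unipotent subgroup $U$ and simple roots $\alpha_i$, $i\in I$. Berenstein and Li proved that positive varieties with potential fibered over $H$ form a monoidal category $\mul_G^+$, without unit, under the product $M\star N=M\times N\times U$. They assigned to each object $M$ a module $\cV(M)$ over the Langlands dual group $G^\vee$, so that $\star$ becomes $\otimes$.

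We allow each object to have a \emph{type} $J\subset I$. It is then fibered over the connected center $Z_J$ of the corresponding Levi subgroup, and the longest element $w_0$ of the Weyl group is replaced by $w_J=w_0^Jw_0$. Call the resulting category $\pmul_G$ (Definition \ref{def:pmul}), and write $\diamond$ for the Demazure product.

\begin{Thm}[Main Theorem \ref{main1}, Theorem \ref{levi}]
$\pmul_G$ is a coboundary monoidal category with unit. For objects of types $J$ and $K$,
\[
M\star N=M\times N\times\Gm^d,\qquad d=\ell(w_J)+\ell(w_K)-\ell(w_J\diamond w_K).
\]
The objects of type $\emptyset$ form an ideal, which is $\mul_G^+$. For every standard Levi subgroup $G_A$ there is a monoidal restriction functor $\pmul_G\to\pmul_{G_A}$.
\end{Thm}

In particular the cactus group acts on $M^{\star n}$ by positive birational maps preserving the potential. The unit is a point of type $I$, so it only becomes available after the other types are admitted.

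The construction in \cite{BL} uses the fact that $U\times U$ acts freely on the open cell. This gives the coordinate $U$ on $M\star N$, and explicit formulas from which positivity is read off. On the other cells the action has stabilizers, and these formulas are not available. We instead decompose a product of two parabolic geometric crystals one simple reflection at a time (Theorem \ref{split}). Positivity of the new potential then comes from a monotonicity property of the Berenstein--Kazhdan potential (Lemmas \ref{mono} and \ref{subadd}).

\begin{Thm}[Main Theorem \ref{main2}]
Tropicalization is a coboundary monoidal functor from $\pmul_G$ to the category of $G^\vee$-crystals with the Henriques--Kamnitzer commutor. It commutes with restriction to Levi subgroups.
\end{Thm}

\begin{Rmk}
Crystals cannot be replaced by modules here. The graded isomorphisms $\cV(M\star N)\cong\cV(M)\otimes\cV(N)$ of \cite[Section 5]{BL} exist for all types, but no choice of them is compatible with the associators unless $G$ is a torus (Proposition \ref{nogo}).
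\end{Rmk}

For the second aim, let $\lambda_1,\dots,\lambda_n$ be dominant weights of $G^\vee$, and put $J_k=\{i\mid\langle\alpha_i,\lambda_k\rangle=0\}$.

\begin{Thm}[Corollary \ref{poly}]
The irreducible summands of $V_{\lambda_1}\otimes\dots\otimes V_{\lambda_n}$ are indexed by the lattice points of an explicit full-dimensional convex polytope in $\mathbb R^d$, where
\[
d=\ell(w_{J_1})+\dots+\ell(w_{J_n})-\ell(w_{J_1}\diamond\dots\diamond w_{J_n}).
\]
The number of summands of $V_{N\lambda_1}\otimes\dots\otimes V_{N\lambda_n}$ grows like $N^d$, so $d$ cannot be lowered.
\end{Thm}

By comparison, \cite{BL} uses $(n-1)\dim U$ coordinates whatever the weights are.

Several ingredients and special cases are known. Berenstein and Kazhdan \cite{BK1,BK2} introduced unipotent bicrystals, the parabolic potentials and the central charge. They described the orbits in a convolution of two cells, and showed that the $w_J$ form a commutative monoid under $\diamond$ (see also \cite{BGL}). They also proved that convolution preserves their notion of strong positivity. The positivity of the central charge in Theorem \ref{split} is a statement of that kind, and we give an independent proof of it in the form we need.

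Positive decompositions of products were known in two cases. For $J=K=\emptyset$ this is \cite{BL}, closely related to the work of Goncharov and Shen \cite{GS1}; see \cite{ABGL} for the associator in type $A$. For powers of the basic geometric crystal of $\GL_n$ it is the geometric RSK correspondence \cite{NY}. Brubaker, Frieden, Pylyavskyy and Scrimshaw \cite{BFPS} proved that this correspondence is an isomorphism of geometric crystals and that its central charge is positive. The elementary moves in our decomposition are those of Demazure weaves \cite{CGGLSS}, and our orbit representatives are modeled on \cite{MR}.

The formula for the commutor is that of Henriques and Kamnitzer \cite{HK}. We apply it to the Gelfand--Graev anti-involution, whose role as a lift of the Sch\"utzenberger involution is known; see \cite{Ch,MG}, and \cite{GS2} for $\GL_n$. To our knowledge, the decomposition for arbitrary $G,J,K$, the unital coboundary category with its restriction functors, and the resulting polytopes are new.

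Section \ref{sec:prelim} collects what we need on positivity and Bruhat cells. Section \ref{sec:cat} defines $\pmul_G$ and states the geometric results, and Section \ref{sec:trop} states their tropical counterparts. The proofs occupy Sections \ref{sec:pf1} and \ref{sec:pf2}.

\section{Positive Varieties and Bruhat Cells}\label{sec:prelim}

\subsection{Positive varieties}

A rational function on $\Gm^n$ is \emph{positive} if it is a quotient of two nonzero polynomials with nonnegative rational coefficients. A rational map of tori is positive if its coordinates are. A \emph{positive variety} is an irreducible variety $M$ over $\mathbb Q$ with a class of birational charts from $\Gm^n$ whose transition maps are positive. An isomorphism of positive varieties is a positive birational map with positive inverse.

Such an $M$ has a set of positive real points $M_{>0}\cong\mathbb R_{>0}^n$ and a set of tropical points $M^t\cong\mathbb Z^n$. A positive map is defined on all of $M_{>0}$ and is determined by its values there. We write
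\[
f\succeq g\quad\text{if $f-g$ is positive or zero.}
\]
This relation is transitive, and is preserved by sums and by positive substitutions.

For $\eta\in\mathbb Z^n$, let $\mathrm{val}_\eta$ be the valuation of $\mathbb Q(\Gm^n)$ that sends a Laurent polynomial to the least value of $\langle\psi,\eta\rangle$ over its monomials $\psi$. The tropicalization of $f\succeq0$ is $f^t(\eta)=\mathrm{val}_\eta(f)$, with $0^t=+\infty$. Tropicalization respects composition of positive maps, and $f\succeq g\succeq 0$ implies $f^t\leqslant g^t$. We use two more facts.
\begin{itemize}
\item[(P1)] If $f$ is a positive function and a Laurent polynomial, then $f^t$ is the minimum of finitely many linear forms. This is immediate from the definition.
\item[(P2)] If $a(m)+\epsilon^2b(m)\succeq0$ on $M\times\Gm$, then $a\succeq0$. Indeed, a finite limit as $\epsilon\to0$ of a quotient of polynomials with nonnegative coefficients is either zero or the quotient of their lowest coefficients in $\epsilon$.
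\end{itemize}

\subsection{Bruhat cells and the potential}

Fix opposite Borel subgroups $B=HU$, $B^-=HU^-$ and a pinning $\phi_i\colon\SL_2\to G$. As in \cite{BZ,BL}, put
\[
x_i(t)=\phi_i\begin{bmatrix}1&t\\0&1\end{bmatrix},\quad
y_i(t)=\phi_i\begin{bmatrix}1&0\\t&1\end{bmatrix},\quad
\ov{s_i}=\phi_i\begin{bmatrix}0&-1\\1&0\end{bmatrix},\quad
x_{-i}(t)=y_i(t)\alpha_i^\vee(t)^{-1}.
\]
The $\ov{s_i}$ define lifts $\ov w$ of all $w\in W$. Let $\chi_i$ be the additive character of $U$ with $\chi_i(x_j(t))=\delta_{ij}t$, and let $\chi=\sum_i\chi_i$. For $h\in H$ and $j\neq i$, computations in $\SL_2$ give
\begin{gather}
x_{-i}(t)=x_i(t^{-1})\,\ov{s_i}\,x_i(t),\qquad x_{-i}(t)h=s_i(h)\,x_{-i}\big(t/\alpha_i(h)\big),\label{e:torus}\\
x_i(t)x_{-i}(a)=x_{-i}\Big(\frac a{1+at}\Big)x_i\Big(\frac{a^2t}{1+at}\Big),\qquad
x_i(t)x_{-j}(a)=x_{-j}(a)\,x_i\big(a^{\langle\alpha_i,\alpha_j^\vee\rangle}t\big),\label{e:comm}\\
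x_{-i}(a)x_{-i}(b)=\alpha_i^\vee(c)\,x_{-i}(t),\qquad c=\frac b{1+ab},\quad t=abc.\label{e:merge}
\end{gather}
The substitution in \eqref{e:merge} has the positive inverse $b=c+t$, $a=t/(c(c+t))$.

Let $L^w=U\ov wU\cap B^-$. For a reduced word $\mathbf i=(i_1,\dots,i_l)$ of $w$, the map
\[
x_{-\mathbf i}(t)=x_{-i_1}(t_1)\cdots x_{-i_l}(t_l)
\]
is a chart of $L^w$, and the transition maps between these charts are positive \cite[Sections 4 and 7]{BZ}. So $L^w$ and $G^w:=HL^w\cong H\times L^w$ are positive varieties.

Every $g\in G$ is uniquely $uh\ov wu'$ with $w\in W$, $h\in H$, $u'\in U$ and $u\in U\cap\ov wU^-\ov w^{-1}$. Put
\[
\Phi^l(g)=\chi(u),\qquad\Phi^r(g)=\chi(u'),\qquad\Phi_{BK}=\Phi^l+\Phi^r.
\]
These functions are regular on each Bruhat cell, and $\Phi^r(hgu')=\Phi^r(g)+\chi(u')$ for all $h\in H$, $u'\in U$. On $L^w$ the function $\Phi^r$ is the sum of the generalized minors $\Delta_{w\omega_i,s_i\omega_i}$, computed in the simply connected cover of $[G,G]$. Hence, by \cite[Theorem 5.8]{BZ},
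\begin{equation}\label{e:BZ}
\Phi^r(x_{-\mathbf i}(t))\ \text{ is a Laurent polynomial in $t$ with nonnegative coefficients.}
\end{equation}

For $J\subset I$ let $w_0^J$ be the longest element of $\langle s_j\mid j\in J\rangle$, and let $w_J=w_0^Jw_0$. Let $Z_J\subset H$ be the identity component of $\bigcap_{j\in J}\ker\alpha_j$, and put $X_J^-=Z_JL^{w_J}$. A function $f$ on a set with left and right $U$-actions is \emph{$\chi$-linear} if $f(uxu')=\chi(u)+f(x)+\chi(u')$.

\begin{Lem}[{\cite[Section 1.4]{BK2}}]\label{relevant}
For $h\in H_{>0}$, the orbit $Uh\ov wU$ carries a $\chi$-linear function if and only if $w=w_J$ and $h\in Z_J$ for some $J\subset I$. In that case $\Phi_{BK}$ is such a function.
\end{Lem}

The condition here is that $\chi(u)=\chi(\ov w^{-1}h^{-1}uh\ov w)$ on $U\cap\ov wU\ov w^{-1}$, so it can be tested on real points.

\begin{Lem}\label{mono}
Let $g\in G^w_{>0}$, $t>0$ and $i\in I$.
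\begin{itemize}
\item[\rm(a)] $x_i(t)g=g'x_i(t')$, where $g'\in G^w_{>0}$ and $t'>0$ depend positively on $(t,g)$.
\item[\rm(b)] If $s_iw>w$, then $\Phi^r(x_{-i}(t)g)=\Phi^r(x_i(t)g)=\sum_{k\geqslant0}f_k(g)t^k$, a finite sum with all $f_k\succeq0$.
\item[\rm(c)] $\Phi^r(x_i(t)g)\succeq\Phi^r(g)\succeq 0$ and $\Phi^r(x_i(t)g)\succeq\Phi^r(x_{-i}(t)g)$.
\item[\rm(d)] For $h\in H_{>0}$ and $y\in L^w_{>0}$, we have $\Phi^l(hy)=\sum_{j:\,s_jw<w}\alpha_j(h)/t^{(j)}(y)$. Here $t^{(j)}$ is the first coordinate for a reduced word beginning with $j$. In particular $\Phi^l\succeq0$ on $G^w$.
\end{itemize}
\end{Lem}

\begin{proof}
Part (a) follows from \eqref{e:comm}.

Suppose $s_iw>w$, and let $x_i(t)g=uh\ov wu'$ be the normal form. By \eqref{e:torus},
\[
x_{-i}(t)g=x_i(t^{-1})\,(\ov{s_i}u\ov{s_i}^{-1})\cdot s_i(h)\cdot\ov{s_iw}\cdot u'
\]
is again in normal form, which gives the first equality in (b). The common value is a polynomial in $t$, because $\Phi^r$ is regular on $BwB$. Its coefficients are $\succeq0$ by \eqref{e:BZ} for $s_iw$, after moving the $H$-factor of $g$ to the left. The same display shows that $\chi_i$ takes the value $t^{-1}$ on the left unipotent factor. Since $\chi_j$ vanishes on $U\cap\ov wU^-\ov w^{-1}$ when $s_jw>w$, this proves (d).

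If $s_iw>w$, part (c) follows from (b). If $s_iw<w$, then $x_i(t)\in U\cap\ov wU^-\ov w^{-1}$, so $\Phi^r(x_i(t)g)=\Phi^r(g)$, and this is $\succeq0$ by \eqref{e:BZ}. Write $g=x_{-i}(b)g_1$ with $g_1\in G^{s_iw}_{>0}$; the pair $(b,g_1)$ is a system of positive coordinates. By \eqref{e:merge}, $x_{-i}(t)x_{-i}(b)=\alpha_i^\vee(c)x_{-i}(b')$ with $b=b'+c$, where $b'$ and $c$ are positive in $(t,b)$. Applying (b) to $g_1$ gives
\[
\Phi^r(x_i(t)g)-\Phi^r(x_{-i}(t)g)=\sum_kf_k(g_1)\big((b'+c)^k-(b')^k\big)\succeq0.\qedhere
\]
\end{proof}

\section{Parabolic Geometric Multiplicities}\label{sec:cat}

\subsection{Products of parabolic cells}

The Demazure product is the associative operation on $W$ for which $v\diamond s_i$ is the longer of $v$ and $vs_i$. Given $v,w\in W$ and a reduced word $(j_1,\dots,j_l)$ of $w$, put
\[
v_k=v\diamond s_{j_1}\diamond\dots\diamond s_{j_k},\qquad D=\{k\mid v_k=v_{k-1}\},\qquad\beta_k^\vee=-v_k\alpha_{j_k}^\vee\quad(k\in D).
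\]
Then $|D|=\ell(v)+\ell(w)-\ell(v\diamond w)$. For $c\in\Gm^D$ let $g(c)=g_1\cdots g_l$, where $g_k=x_{-j_k}(c_k)$ for $k\in D$ and $g_k=\ov{s_{j_k}}$ otherwise.

Fix a reduced word for each $w_K$, and take $v=w_J$, $w=w_K$. On the torus $Z_J\times Z_K\times\Gm^D$ define
\begin{align}
\hw_{J,K}(h,h',c)&=h\cdot w_J(h')\cdot\prod_{k\in D}\beta_k^\vee(c_k),\label{e:hw}\\
\ov\Delta_{J,K}(h,h',c)&=\Phi_{BK}\big(h'g(c)\big)-\Phi_{BK}\big(h\,\ov{w_J}\,h'g(c)\big).\label{e:Delta}
\end{align}

\begin{Thm}\label{split}
Let $J,K\subset I$. Then $w_J\diamond w_K=w_R$ for a subset $R=:J\diamond K$, and $\hw_{J,K}$ takes values in $Z_R$. The function $\ov\Delta_{J,K}$ is a Laurent polynomial, and $\ov\Delta_{J,K}\succeq0$. There is an isomorphism of positive varieties
\[
X_J^-\times X_K^-\to(Z_J\times Z_K\times\Gm^D)\times L^{w_R}\ :\ (b,b')=(hy,h'y')\mapsto(h,h',c;y'')
\]
in which $c$ depends only on the $U\times U$-orbit of $b*b'\in G\times_UG$, and
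\[
bb'=\hw_{J,K}(h,h',c)\,y'',\qquad\Phi_{BK}(b)+\Phi_{BK}(b')=\ov\Delta_{J,K}(h,h',c)+\Phi_{BK}(bb').
\]
\end{Thm}

\begin{Ex}\label{ex:gl3}
Let $G=\GL_3$ and $J=K=\{2\}$, so that $w_J=s_1s_2$. Then $R=\emptyset$, $D=\{2\}$ and $g(c)=\ov{s_1}x_{-2}(c)$. For $h=\diag(a,1,1)$ and $h'=\diag(b,1,1)$ one finds
\[
\hw_{J,K}=\diag(ac,\,b/c,\,1),\qquad\ov\Delta_{J,K}=c+ac/b.
\]
\end{Ex}

\subsection{The category}

\begin{Def}\label{def:pmul}
The category $\pmul_G$ of \emph{parabolic geometric multiplicities} is defined as follows.
\begin{itemize}
\item An object $\bm M=(M,\Phi_M,J,\hw_M)$ consists of a positive variety $M$, a function $\Phi_M\succeq0$, a subset $J\subset I$ called the type, and a positive map $\hw_M\colon M\to Z_J$.
\item A morphism $\bm M\to\bm N$ between objects of the same type is a positive map $f\colon M\to N$ with $\hw_N\circ f=\hw_M$ and $\Phi_M\succeq\Phi_N\circ f$. There are no morphisms between different types.
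\end{itemize}
For $\bm M$ and $\bm N$ of types $J$ and $K$, the product $\bm M\star\bm N$ has type $J\diamond K$, underlying variety $M\times N\times\Gm^D$, and
\begin{align*}
\hw_{M\star N}(m,n,c)&=\hw_{J,K}(\hw_M(m),\hw_N(n),c),\\
\Phi_{M\star N}(m,n,c)&=\Phi_M(m)+\Phi_N(n)+\ov\Delta_{J,K}(\hw_M(m),\hw_N(n),c).
\end{align*}
We write $\bm Z_J=(Z_J,0,J,\id)$ and $\bm1=(\mathrm{pt},0,I,1)$.
\end{Def}

\begin{Rmk}
In \cite{BL} an object also carries a map to an auxiliary torus, and a morphism may move the base $H$. The auxiliary map only records a grading, and we omit it. We keep only morphisms over $H$, since these are the ones that induce maps of $G^\vee$-modules. The symbol $\mul_G^+$ is used with these two conventions.
\end{Rmk}

A monoidal category is \emph{coboundary} \cite{HK} if it has natural isomorphisms $\sigma_{M,N}\colon M\star N\to N\star M$ such that, suppressing associators and unit constraints, $\sigma_{\bm1,M}=\id$ and
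\begin{equation}\label{e:cactus}
\sigma_{N,M}\,\sigma_{M,N}=\id,\qquad\sigma_{N\star M,P}\,(\sigma_{M,N}\star\id)=\sigma_{M,P\star N}\,(\id\star\sigma_{N,P}).
\end{equation}

Define $i^*$ by $\alpha_{i^*}=-w_0\alpha_i$. Let $\tau$ be the involutive anti-automorphism of $G$ with
\[
\tau(x_i(t))=x_{i^*}(t),\qquad\tau(y_i(t))=y_{i^*}(t),\qquad\tau(h)=w_0(h).
\]

\begin{Main}\label{main1}
$(\pmul_G,\star,\bm1)$ is a coboundary monoidal category. Up to monoidal equivalence it does not depend on the chosen reduced words. The objects of type $\emptyset$ form a two-sided ideal, monoidally equivalent to $\mul_G^+$. In the coordinates $M\times N\times U$ of \cite{BL}, the commutor on this ideal is $(m,n,u)\mapsto(n,m,\tau(u))$.
\end{Main}

For $A\subset I$ let $G_A\supset H$ be the standard Levi subgroup with simple roots $\alpha_i$, $i\in A$.

\begin{Thm}\label{levi}
For every $A\subset I$ there is a monoidal functor $\Res_A\colon\pmul_G\to\pmul_{G_A}$ that lifts the restriction of crystals, in the sense of Main Theorem \ref{main2}.
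\end{Thm}

Throughout, monoidal functors are strong: their structure maps are isomorphisms, compatible with associators and units.

\section{From Geometric Multiplicities to Crystals}\label{sec:trop}

For a dominant $\lambda\in X_*(H)$, let $V_\lambda$ be the irreducible $G^\vee$-module of highest weight $\lambda$, and $B(\lambda)$ its crystal. Let $\mathbf{Crys}_{G^\vee}$ be the category of disjoint unions of the $B(\lambda)$, with strict morphisms. We order tensor factors so that $\tilde e_i$ acts on the first factor of $a\otimes b$ exactly when $\tilde\varepsilon_i(a)>\tilde\varphi_i(b)$.

The Sch\"utzenberger involution $\xi$ of a crystal preserves each component, acts on weights by $w_0$, and satisfies $\xi\tilde e_i=\tilde f_{i^*}\xi$. These properties determine it. By \cite{HK}, the maps $a\otimes b\mapsto\xi(\xi(b)\otimes\xi(a))$ make $\mathbf{Crys}_{G^\vee}$ a coboundary category.

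For $\bm M\in\pmul_G$ put
\[
\cT(\bm M)=\{m\in M^t\mid\Phi_M^t(m)\geqslant0,\ \hw_M^t(m)\text{ is dominant}\},\qquad
\cB(\bm M)=\bigsqcup_{m\in\cT(\bm M)}B(\hw_M^t(m)).
\]
A morphism $f$ maps the component labeled $m$ identically onto the component labeled $f^t(m)$.

\begin{Main}\label{main2}
$\cB\colon\pmul_G\to\mathbf{Crys}_{G^\vee}$ is a monoidal functor that takes the commutor of $\pmul_G$ to the Henriques--Kamnitzer commutor. Under $\cB(\bm M\star\bm N)\cong\cB(\bm M)\otimes\cB(\bm N)$, the components labeled $(m,n,c)$ with $m,n$ fixed make up $B(\hw_M^t(m))\otimes B(\hw_N^t(n))$. Moreover, $\cB(\Res_A\bm M)$ is naturally and monoidally isomorphic to the restriction of $\cB(\bm M)$ to $G_A^\vee$.
\end{Main}

Given $J_1,\dots,J_n\subset I$, form $\bm Z_{J_1}\star\dots\star\bm Z_{J_n}$ with any bracketing. Its variety is $Z_{J_1}\times\dots\times Z_{J_n}\times\Gm^d$, where
\[
d=\sum_k\ell(w_{J_k})-\ell(w_{J_1}\diamond\dots\diamond w_{J_n}).
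\]
Its map $\hw$ and its potential $\ov\Delta$ are obtained by iterating \eqref{e:hw} and \eqref{e:Delta}.

\begin{Cor}\label{poly}
Let $\bm\lambda=(\lambda_1,\dots,\lambda_n)$ with $\lambda_k\in X_*(Z_{J_k})$ dominant. Then
\[
P_{\bm\lambda}=\{c\in\mathbb R^d\mid\ov\Delta^t(\bm\lambda,c)\geqslant0,\ \hw^t(\bm\lambda,c)\text{ is dominant}\}
\]
is a rational convex polytope, and
\[
V_{\lambda_1}\otimes\dots\otimes V_{\lambda_n}\cong\bigoplus_{c\in P_{\bm\lambda}\cap\mathbb Z^d}V_{\hw^t(\bm\lambda,c)}.
\]
If $\langle\alpha_i,\lambda_k\rangle>0$ for all $k$ and all $i\notin J_k$, then $\dim P_{\bm\lambda}=d$. In that case the number of irreducible summands of $\bigotimes_kV_{N\lambda_k}$ is asymptotic to $\mathrm{vol}(P_{\bm\lambda})N^d$ as $N\to\infty$.
\end{Cor}

In Example \ref{ex:gl3}, for highest weights $(a,0,0)$ and $(b,0,0)$, the polytope is $\max(0,b-a)\leqslant c\leqslant b$ and the summands have highest weights $(a+c,b-c,0)$. This is Pieri's rule.

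Finally, define the functor $\cV(\bm M)=\bigoplus_{m\in\cT(\bm M)}V_m$, where $V_m=V_{\hw_M^t(m)}$. On type $\emptyset$ it is the functor of \cite{BL}. Call a module isomorphism $\psi\colon\cV(\bm M\star\bm N)\to\cV(\bm M)\otimes\cV(\bm N)$ \emph{graded} if $\psi(V_{(m,n,c)})\subset V_m\otimes V_n$ for all $(m,n,c)$.

\begin{Pro}\label{nogo}
Graded isomorphisms exist for all $\bm M$ and $\bm N$. If $G$ is not a torus, they cannot be chosen compatibly with the associators, even on objects of type $\emptyset$.
\end{Pro}

The underlying reason is that linearized crystals and modules have different associators; compare \cite{AS}.

\section{Proofs of Results in Section \ref{sec:cat}}\label{sec:pf1}

As in \cite{BL}, we transport the structure from a category of unipotent bicrystals. We work with real points, which avoids questions about domains of rational maps. From now on $U$ stands for $U(\mathbb R)$.

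\subsection{Split bicrystals}

A \emph{positive bicrystal} consists of a set $X$ with commuting left and right $U$-actions, an equivariant map $p\colon X\to G(\mathbb R)$, and a subset $X_{>0}\subset p^{-1}(B^-)$ with $X=UX_{>0}U$. The subset $X_{>0}$ is identified with the positive points of a positive variety $X^-$. A morphism is an equivariant map over $G$ that restricts to a positive map $X_{>0}\to Y_{>0}$.

Write $x*y$ for the class of $(x,y)$ in $X\times_UY$, and put $p(x*y)=p(x)p(y)$. The map $X_{>0}\times Y_{>0}\to X\times_UY$ is injective because $B^-\cap U=1$. Define
\[
X*Y=U(X_{>0}*Y_{>0})U,\qquad(X*Y)^-=X^-\times Y^-.
\]
Both bracketings of a triple product are the subset $U(X_{>0}*Y_{>0}*Z_{>0})U$ of $X\times_UY\times_UZ$. So positive bicrystals form a monoidal category, whose unit is $U$ with positive part $\{1\}$.

For a positive map $h\colon M\to H$ and $w\in W$ let
\[
X(M,h,w)=\{(m,g)\mid m\in M_{>0},\ g\in Uh(m)\ov wU\},\qquad p(m,g)=g.
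\]
Its positive part is $\{(m,h(m)y)\mid y\in L^w_{>0}\}$, and $X^-=M\times L^w$. A positive bicrystal isomorphic to one of these is \emph{split}. The orbits of $X(M,h,w)$ are labeled by $M_{>0}$, and $p$ is injective on each orbit.

\begin{Lem}\label{splitlem}
{\rm(a)} A morphism $X(M,h,w)\to X(N,h',w')$ exists only if $w=w'$. The morphisms are then exactly the maps $(m,g)\mapsto(f(m),g)$ with $f$ positive and $h'\circ f=h$.

{\rm(b)} For all $v,w\in W$, in the notation of Section \ref{sec:cat},
\[
X(M,h,v)*X(N,h',w)\cong X\Big(M\times N\times\Gm^D,\ h\cdot v(h')\prod_{k\in D}\beta_k^\vee(c_k),\ v\diamond w\Big).
\]
The orbit labeled $(m,n,c)$ contains $(m,h(m)\ov v)*(n,h'(n)g(c))$. In particular, multiplication $G^v\times G^w\to G^{v\diamond w}$ is a positive map.
\end{Lem}

\begin{proof}
(a) A morphism lies over $G$ and sends orbits to orbits. So it has the stated form for some map $f$, and $w=w'$, $h'\circ f=h$. To see that $f$ is positive, set all coordinates of $y\in L^w$ equal to $1$. The converse is clear.

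(b) Put $T(M,h)=X(M,h,e)$ and $E_i=X(\mathrm{pt},1,s_i)$. Multiplication of the $G$-components gives isomorphisms
\begin{align}
X(M,h,v)*T(N,h')&\cong X(M\times N,\,h\cdot v(h'),\,v),\label{e:m1}\\
X(M,h,v)*E_i&\cong X(M,h,vs_i)\qquad\text{if }vs_i>v.\label{e:m2}
\end{align}
These maps are bijective by the Bruhat decomposition. By \eqref{e:torus} they are invertible monomial maps in the coordinates of the cells. In particular
\begin{equation}\label{e:word}
X(N,h',w)\cong T(N,h')*E_{j_1}*\dots*E_{j_l}.
\end{equation}

Next consider $E_i*E_i$. Every element of $E_i\times_UE_i$ is uniquely $x_i(z)\ov{s_i}*x_i(z')\ov{s_i}u$ with $z,z'\in\mathbb R$ and $u\in U$. The subgroup $\ker\chi_i$ is normalized by $\phi_i(\SL_2)$, so the orbits are exactly the level sets of $z'$. For $z'=c^{-1}$ the image of this element in $G$ is
\[
x_i(z-c)\,\alpha_i^\vee(c)\,\ov{s_i}\,x_i(-c)u.
\]
Thus $p$ maps this orbit bijectively onto $U\alpha_i^\vee(c)\ov{s_i}U$. By \eqref{e:torus}, the point $x_{-i}(a)*x_{-i}(b)$ has $z'=a+b^{-1}$, that is, $c=b/(1+ab)$. Now \eqref{e:merge} and its positive inverse show that
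\[
E_i*E_i\cong X(\Gm,\alpha_i^\vee,s_i)\cong T(\Gm,\alpha_i^\vee)*E_i.
\]
The orbit labeled $c$ contains $\ov{s_i}*x_{-i}(c)$.

If $vs_i<v$, write $X(M,h,v)\cong X(M,h,vs_i)*E_i$. Applying the last isomorphism, and then \eqref{e:m1} and \eqref{e:m2}, we obtain
\begin{equation}\label{e:m3}
X(M,h,v)*E_i\cong X(M\times\Gm,\,h\cdot\beta^\vee(c),\,v),\qquad\beta^\vee=-v\alpha_i^\vee.
\end{equation}
The orbit labeled $(m,c)$ contains $(m,h(m)\ov v)*x_{-i}(c)$. The image of this point in $G$ lies in $Uh(m)\beta^\vee(c)\ov v$, because $\ov vy_i(c)\ov v^{-1}\in U$.

Finally, substitute \eqref{e:word}, apply \eqref{e:m1}, and absorb $E_{j_1},\dots,E_{j_l}$ in turn by \eqref{e:m2} or \eqref{e:m3}. This gives the isomorphism in (b). By induction on $k$, the point $(m,h(m)\ov v)*(n,h'(n))*g_1*\dots*g_k$ lies in the orbit labeled $(m,n,(c_r)_{r\leqslant k})$, and its image in $G$ lies in $UH\ov{v_k}$. For $k=l$ this is the claim about representatives.
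\end{proof}

\subsection{Potentials}

An \emph{admissible bicrystal} is a split bicrystal $X$ with a $\chi$-linear function $\Phi_X$ such that
\[
\Phi_X\succeq\Phi^r\circ p\quad\text{on }X_{>0}.
\]
Morphisms $f\colon X\to Y$ of admissible bicrystals must also satisfy $\Phi_X\succeq\Phi_Y\circ f$. For $\bm M\in\pmul_G$ of type $J$, let $X(\bm M)=X(M,\hw_M,w_J)$, with the function $\Phi_M(m)+\Phi_{BK}(g)$.

\begin{Pro}\label{equiv}
The functor $\bm M\mapsto X(\bm M)$ is an equivalence from $\pmul_G$ to the category of admissible bicrystals.
\end{Pro}

\begin{proof}
$X(\bm M)$ is admissible by Lemmas \ref{relevant} and \ref{mono}(d). The functor is fully faithful by Lemma \ref{splitlem}(a), since $\Phi_{BK}(g)$ cancels in the condition on potentials.

Let $X=X(M,h,w)$ be admissible. By Lemma \ref{relevant}, $w=w_J$ and $h$ takes values in $Z_J$. The difference $\Phi_X-\Phi_{BK}\circ p$ is constant on orbits, so it is a function $\Phi_M$ of $m$. It remains to show that $\Phi_M\succeq0$.

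Let $y_1\in L^w_{>0}$ have all coordinates $1$, and let $2\rho^\vee$ be the sum of the positive coroots. Put $a=(2\rho^\vee)(\epsilon)$ and $y_\epsilon=a\,y_1\,w^{-1}(a)^{-1}$. By \eqref{e:torus}, $y_\epsilon\in L^w$ and its coordinates are powers of $\epsilon$. The left unipotent factor of $y_\epsilon$ is that of $y_1$ conjugated by $a$. Hence
\[
\Phi_M(m)+\epsilon^2\,\Phi^l(h(m)y_1)=(\Phi_X-\Phi^r\circ p)(m,h(m)y_\epsilon)\succeq0,
\]
and (P2) gives $\Phi_M\succeq0$.
\end{proof}

\begin{Lem}\label{subadd}
For all $v\in W$ and $K\subset I$, on $G^v\times X_K^-$ we have
\[
\Phi^r(g)+\Phi_{BK}(b)\succeq\Phi^r(gb).
\]
\end{Lem}

\begin{proof}
We use induction on $\ell(v)$. For $v=e$ the difference is $\Phi^l(b)\succeq0$. Otherwise write $g=x_{-i}(t)g_1$ with $s_iv<v$ and $g_1\in G_{>0}^{s_iv}$. By Lemma \ref{mono}(a),
\[
x_i(t)g_1=g'x_i(t'),\qquad x_i(t')b=b'x_i(t''),
\]
where $g',b',t',t''$ are positive in $(t,g_1,b)$. Here $b'\in X_K^-$, since $b'\in UbU$. Lemma \ref{mono}(b) gives $\Phi^r(g)=\Phi^r(g')+t'$, and $\chi$-linearity gives $t'+\Phi_{BK}(b)=\Phi_{BK}(b')+t''$. Therefore
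\begin{align*}
\Phi^r(g)+\Phi_{BK}(b)&=\Phi^r(g')+\Phi_{BK}(b')+t''\\
&\succeq\Phi^r(g'b')+t''=\Phi^r\big(x_i(t)g_1b\big)\\
&\succeq\Phi^r\big(x_{-i}(t)g_1b\big)=\Phi^r(gb).
\end{align*}
The first inequality is the induction hypothesis. The second is Lemma \ref{mono}(c) for the element $g_1b$, which depends positively on $(g_1,b)$ by Lemma \ref{splitlem}(b).
\end{proof}

For admissible $X$ and $Y$, the function $\Phi_{X*Y}(x*y)=\Phi_X(x)+\Phi_Y(y)$ is well defined and $\chi$-linear. We have $\Phi_Y\succeq\Phi_{BK}\circ p$ by Proposition \ref{equiv}. So Lemmas \ref{splitlem}(b) and \ref{subadd} show that $X*Y$ is admissible. Thus \emph{admissible bicrystals form a monoidal category}, with unit $(U,\chi)=X(\bm1)$.

\begin{proof}[Proof of Theorem \ref{split}]
The bicrystal $X(\bm Z_J)*X(\bm Z_K)$ is admissible. By Lemma \ref{splitlem}(b) it is isomorphic to $X(Z_J\times Z_K\times\Gm^D,\hw_{J,K},w_J\diamond w_K)$. The required map is the restriction of this isomorphism to the positive parts.

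By the proof of Proposition \ref{equiv}, $w_J\diamond w_K=w_R$ and $\hw_{J,K}$ takes values in $Z_R$. Moreover, $\Phi_{BK}(b)+\Phi_{BK}(b')-\Phi_{BK}(bb')$ is a function of $(h,h',c)$ and is $\succeq0$. Evaluating it at the representative $h\ov{w_J}*h'g(c)$ gives \eqref{e:Delta}.

On the whole torus $Z_J\times Z_K\times\Gm^D$ we have $h'g(c)\in Bw_KB$ and $h\ov{w_J}h'g(c)\in Bw_RB$, by the computation following \eqref{e:m3}. As $\Phi_{BK}$ is regular on each cell, $\ov\Delta_{J,K}$ is regular on this torus.
\end{proof}

\subsection{The commutor}

\begin{proof}[Proof of Main Theorem \ref{main1}]
Lemma \ref{splitlem}(b) and formula \eqref{e:Delta} give natural isomorphisms $X(\bm M)*X(\bm N)\cong X(\bm M\star\bm N)$ of admissible bicrystals. By Proposition \ref{equiv}, the associator and unit constraints of $*$ descend uniquely to $\star$, and they satisfy the pentagon and triangle axioms. The category of admissible bicrystals involves no choice of reduced words, which gives the independence. It remains to construct a commutor on admissible bicrystals and to compare with \cite{BL}.

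We have $\tau(U)=U$, $\chi\circ\tau=\chi$ and $\tau(\ov w)=\ov{w_0w^{-1}w_0}$. In particular $\tau(\ov{w_J})=\ov{w_J}$. For $h\in Z_J$,
\[
\tau(h\ov{w_J})=\ov{w_J}\,w_0(h)=w_0^J(h)\,\ov{w_J}=h\ov{w_J}.
\]
So $\tau$ preserves each orbit $Uh\ov{w_J}U$ and the function $\Phi_{BK}$ on it.

For admissible $X$ and $x\in X$, let $\xi(x)$ be the unique point of $UxU$ with $p(\xi(x))=\tau(p(x))$. Then $\xi$ is an involution that commutes with all morphisms, preserves $\Phi_X$, and satisfies $\xi(uxu')=\tau(u')\xi(x)\tau(u)$. By \eqref{e:torus}, $\tau(x_{-i}(t))=x_{-i^*}(t^{-1})$, so
\[
\tau\big(h\,x_{-i_1}(t_1)\cdots x_{-i_l}(t_l)\big)=x_{-i_l^*}(t_l^{-1})\cdots x_{-i_1^*}(t_1^{-1})\,w_0(h).
\]
Moving $w_0(h)$ to the left by \eqref{e:torus} shows that $\xi$ restricts to a positive map of $X_{>0}$.

Define $\kappa\colon X*Y\to Y*X$ by $\kappa(x*y)=\xi(y)*\xi(x)$. This map is well defined, and $\kappa^2=\id$. Like $\xi$, it is positive, preserves potentials, covers $\tau$, and exchanges the two actions through $\tau$. Hence
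\[
\sigma_{X,Y}=\xi\circ\kappa\colon X*Y\to Y*X
\]
is a natural isomorphism of admissible bicrystals. Clearly $\sigma_{X(\bm1),X}=\id$.

Write $\sim$ for lying in the same orbit. Since $p$ is injective on orbits, two morphisms that agree up to $\sim$ are equal. By construction $\xi(z)\sim z$, $\sigma(z)\sim\kappa(z)$ and $\xi\sigma=\kappa$. Therefore $\sigma\sigma(z)\sim\sigma\kappa(z)\sim\kappa\kappa(z)=z$, which is the first identity in \eqref{e:cactus}. For the second,
\begin{align*}
\sigma\big(\sigma(x*y)*z\big)&\sim\xi(z)*\xi\sigma(x*y)=\xi(z)*\xi(y)*\xi(x),\\
\sigma\big(x*\sigma(y*z)\big)&\sim\xi\sigma(y*z)*\xi(x)=\xi(z)*\xi(y)*\xi(x).
\end{align*}

The objects of type $\emptyset$ form an ideal because $w_0\diamond w=w\diamond w_0=w_0$. For two such objects, \cite[Section 8]{BL} shows that $X(\bm M)*X(\bm N)$ is split with base $M\times N\times U$. The last coordinate is $u=u_1'u_2$, where $g_k=u_kh_k\ov{w_0}u_k'$ are the two $G$-components. By Lemma \ref{splitlem}(a), this splitting and ours differ by a unique isomorphism of the bases. Both associators are transported from that of $*$, so they correspond. Finally, $\kappa$ replaces $u_1'u_2$ by $\tau(u_2)\tau(u_1')=\tau(u)$, and $\xi$ preserves orbits. This gives the formula for the commutor.
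\end{proof}

\subsection{Restriction to Levi subgroups}

\begin{proof}[Proof of Theorem \ref{levi}]
Let $U_A=U\cap G_A$, let $P^-=G_AB^-$, and let $\pi\colon P^-\to G_A$ be the projection. For a positive bicrystal $X$ put $X_A=U_AX_{>0}U_A$, with the same positive part and with the map $\pi\circ p$. This is a positive bicrystal for $G_A$, functorial in $X$.

The natural map $X_A*Y_A\to(X*Y)_A$ is surjective by definition. It is injective because $p(X_A)\subset P^-$ and $U\cap P^-=U_A$. It is the identity on positive parts, so $X\mapsto X_A$ is monoidal.

The bicrystals $T(M,h)$, and $E_i$ for $i\in A$, restrict to their counterparts for $G_A$. For $i\notin A$ the group $U_A$ commutes with $y_i(t)$, so
\[
(E_i)_A=\bigsqcup_{t>0}x_{-i}(t)U_A\cong T(\Gm,-\alpha_i^\vee).
\]
By \eqref{e:word} and Lemma \ref{splitlem}(b), $X_A$ is split whenever $X$ is. The same lemma shows that $\pi$ maps each $G^w$ positively to some $G^{w'}$.

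The function $\Phi^r$ of $G_A$ is the restriction of that of $G$. To see that restriction preserves admissibility, it therefore suffices to prove
\[
\Phi^r(g)\succeq\Phi^r(\pi(g))\quad\text{on }G^w.
\]
This is trivial for $w=e$. Otherwise write $g=x_{-i}(t)g_1$ with $s_iw<w$, and use induction on $\ell(w)$ together with Lemma \ref{mono}. If $i\notin A$, then $\pi(g)=\alpha_i^\vee(t)^{-1}\pi(g_1)$, and
\[
\Phi^r(g)=\Phi^r(x_i(t)g_1)\succeq\Phi^r(g_1)\succeq\Phi^r(\pi(g_1))=\Phi^r(\pi(g)).
\]
If $i\in A$, write $x_i(t)g_1=g'x_i(t')$. Then
\[
\Phi^r(g)=\Phi^r(g')+t'\succeq\Phi^r(\pi(g'))+t'=\Phi^r\big(x_i(t)\pi(g_1)\big)\succeq\Phi^r\big(x_{-i}(t)\pi(g_1)\big)=\Phi^r(\pi(g)).
\]
Now Proposition \ref{equiv}, applied to $G$ and to $G_A$, turns $X\mapsto X_A$ into the monoidal functor $\Res_A$. Its compatibility with crystals is proved in the next section.
\end{proof}

\section{Proofs of Results in Section \ref{sec:trop}}\label{sec:pf2}

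\subsection{The crystal of an admissible bicrystal}

We recall the construction of \cite{BK1,BK2}. Let $X$ be admissible of type $J$. For $x\in X_{>0}$ write $p(x)=u_-\gamma(x)$ with $u_-\in U^-$ and $\gamma(x)\in H$. Let $\varphi_i(x)$ be the value at $u_-$ of the character $y_j(t)\mapsto\delta_{ij}t$ of $U^-$. Put $\varepsilon_i=\varphi_i\cdot\alpha_i(\gamma)$. If $\varphi_i\ne0$, define
\[
e_i^c(x)=x_i\Big(\frac{c-1}{\varphi_i(x)}\Big)\cdot x\cdot x_i\Big(\frac{c^{-1}-1}{\varepsilon_i(x)}\Big).
\]
This operator multiplies $\gamma$, $\varepsilon_i$, $\varphi_i$ by $\alpha_i^\vee(c)$, $c$, $c^{-1}$ respectively. On a product, $\gamma(x*y)=\gamma(x)\gamma(y)$ and
\begin{equation}\label{e:prod}
\begin{gathered}
\varepsilon_i(x*y)=\varepsilon_i(y)+\varepsilon_i(x)\,\alpha_i(\gamma(y)),\\
e_i^c(x*y)=e_i^{c_1}(x)*e_i^{c/c_1}(y),\qquad c_1=\frac{c\,\varepsilon_i(x)+\varphi_i(y)}{\varepsilon_i(x)+\varphi_i(y)}.
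\end{gathered}
\end{equation}
If $\varphi_i$ vanishes on one factor, then $e_i^c$ acts on the other factor only. Since $e_i^c(x_{-i}(t))=x_{-i}(t/c)$, formulas \eqref{e:word} and \eqref{e:prod} show that $(c,x)\mapsto e_i^c(x)$ is a positive action of $\Gm$ on $X^-$.

Put
\[
\cB(X)=\{x\in(X^-)^t\mid\Phi_X^t(x)\geqslant0\},\qquad\wt=\gamma^t,\qquad\tilde\varepsilon_i=-\varepsilon_i^t,\qquad\tilde\varphi_i=-\varphi_i^t.
\]
Let $\tilde e_i^{\,n}$ be the tropicalization of $e_i^c$ at $c^t=n$. The crystal operators are $\tilde e_i=\tilde e_i^{\,1}$ and $\tilde f_i=\tilde e_i^{\,-1}$, set equal to $0$ when they leave $\cB(X)$.

The function $\varphi_i$ vanishes exactly when $s_i$ does not occur in $w_J$, that is, when $J$ contains the component of $i$ in the Dynkin diagram. Then $\alpha_i(\gamma)=1$, and we declare all $i$-strings trivial.

For the other $i$, $\chi$-linearity gives
\[
\Phi_X(e_i^c(x))=\Phi_0(x)+\frac c{\varphi_i(x)}+\frac1{c\,\varepsilon_i(x)},
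\]
with $\Phi_0$ independent of $c$. The three terms have different degrees in $c$, so
\[
\Phi_X^t(\tilde e_i^{\,n}x)=\min\big(\mathrm{val}_x(\Phi_0),\ \tilde\varphi_i(x)+n,\ \tilde\varepsilon_i(x)-n\big).
\]
Thus for $x\in\cB(X)$ we have $\tilde e_i^{\,n}x\in\cB(X)$ if and only if $-\tilde\varphi_i(x)\leqslant n\leqslant\tilde\varepsilon_i(x)$. So $\cB(X)$ is a seminormal crystal.

Morphisms of admissible bicrystals tropicalize to strict morphisms of crystals. We have $\Phi^t_{X*Y}=\min(\Phi_X^t,\Phi_Y^t)$, and \eqref{e:prod} tropicalizes to the tensor product rule. Hence
\begin{equation}\label{e:tensor}
\cB(X*Y)=\cB(X)\otimes\cB(Y)
\end{equation}
via the identity map of the underlying sets.

The operators $e_i^c$ preserve orbits. Let $\cB_J(\lambda)$ be the subcrystal of $\cB(X(\bm Z_J))$ lying over $\lambda\in X_*(Z_J)$. Then, for $\bm M$ of type $J$,
\begin{equation}\label{e:union}
\cB(X(\bm M))=\bigsqcup_{m:\ \Phi_M^t(m)\geqslant0}\cB_J(\hw_M^t(m)).
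\end{equation}

We use two published results.
\begin{itemize}
\item For dominant $\lambda$, $\cB_\emptyset(\lambda)\cong B(\lambda)$ \cite[Main Theorem 6.15]{BK2}.
\item In a chart of $L^{w_0}$ given by a reduced word, the inequality $(\Phi^r)^t\geqslant0$ defines the string cone of $G^\vee$. In particular it forces all coordinates to be nonnegative \cite[Theorems 3.10 and 5.8]{BZ}.
\end{itemize}

\begin{Lem}\label{irred}
For every $J$, the crystal $\cB_J(\lambda)$ is isomorphic to $B(\lambda)$ if $\lambda$ is dominant, and is empty otherwise.
\end{Lem}

\begin{proof}
Let $\mathbf i$ and $\mathbf j$ be reduced words of $w_J$ and $w_0^J$, and let $U^J$ be the unipotent radical of $G_JB$. Write
\[
x_{-\mathbf j}(s)=u\,\ov{w_0^J}\,n\quad(u,n\in U\cap G_J),\qquad x_{-\mathbf i}(t)=u'\,\ov{w_J}\,n'\quad(u'\in U^J,\ n'\in U).
\]
The group $G_J$ normalizes $U^J$, and $\ov{w_J}^{-1}n\ov{w_J}\in U$ has the same value of $\chi$ as $n$. Hence
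\[
\Phi^r\big(x_{-\mathbf j}(s)x_{-\mathbf i}(t)\big)=\chi(n)+\chi(n')=\Phi^r(x_{-\mathbf j}(s))+\Phi^r(x_{-\mathbf i}(t)).
\]
So if $t\in\cB_J(\lambda)$, then $(0,t)$ lies in the string cone of the reduced word $(\mathbf j,\mathbf i)$ of $w_0$. Therefore all $t_k\geqslant0$.

By \eqref{e:prod},
\[
\wt(t)=\lambda-\sum_kt_k\alpha_{i_k}^\vee,\qquad
\tilde\varepsilon_i(t)=\max_{k:\ i_k=i}\Big(t_k+\sum_{r>k}\langle\alpha_i,\alpha_{i_r}^\vee\rangle t_r\Big).
\]
The weights are bounded above by $\lambda$, so every element can be raised to one killed by all $\tilde e_i$. If $t\neq0$ and $t_k$ is its last nonzero coordinate, then $\tilde\varepsilon_{i_k}(t)\geqslant t_k>0$. So only $t=0$ can be a highest weight element. By Lemma \ref{mono}(d), $t=0$ belongs to $\cB_J(\lambda)$ exactly when $\lambda$ is dominant. Thus $\cB_J(\lambda)$ is empty for nondominant $\lambda$, and is connected with highest weight $\lambda$ otherwise.

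Finally, $\cB_\emptyset(0)\cong B(0)$ is the trivial crystal. By \eqref{e:tensor}, $\cB_J(\lambda)\cong\cB_J(\lambda)\otimes\cB_\emptyset(0)$ is a subcrystal of $\cB(X(\bm Z_J\star\bm Z_\emptyset))$. Since $\bm Z_J\star\bm Z_\emptyset$ has type $\emptyset$, formula \eqref{e:union} shows that this is a disjoint union of crystals $B(\nu)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main2}]
By \eqref{e:union} and Lemma \ref{irred}, $\cB(X(\bm M))\cong\cB(\bm M)$. This is natural in $\bm M$, because $B(\lambda)$ has no nontrivial automorphisms. The identification \eqref{e:tensor} is the identity on sets, so it is compatible with associators and units. Hence $\cB$ is monoidal. The statement on components holds because the isomorphism of Lemma \ref{splitlem}(b) preserves the labels $m$ and $n$.

Applying $\tau$ to $p(x)=u_-\gamma(x)$ gives
\[
\gamma\circ\xi=w_0\circ\gamma,\qquad\varphi_{i^*}\circ\xi=\varepsilon_i,\qquad\varepsilon_{i^*}\circ\xi=\varphi_i.
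\]
It follows that $\xi\circ e_i^c=e_{i^*}^{1/c}\circ\xi$. The map $\xi^t$ preserves each component in \eqref{e:union}, so it is the Sch\"utzenberger involution. Therefore $\sigma=\xi\circ\kappa$ tropicalizes to the Henriques--Kamnitzer commutor.

Finally, $X$ and $X_A$ have the same positive part, the same potential, the same $\gamma$, and the same $\varphi_i$ and $e_i^c$ for $i\in A$. So $\cB(X_A)$ is the restriction of $\cB(X)$, via the identity map. This is compatible with morphisms and with \eqref{e:tensor}.
\end{proof}

\subsection{Polytopes and modules}

\begin{proof}[Proof of Corollary \ref{poly}]
By Theorem \ref{split} and induction on $n$, the map $\hw$ is a homomorphism of tori and $\ov\Delta\succeq0$ is a Laurent polynomial. By (P1), $P_{\bm\lambda}$ is a rational convex polyhedron, and $P_{N\bm\lambda}=NP_{\bm\lambda}$. The decomposition follows from Main Theorem \ref{main2}. It shows that $P_{\bm\lambda}$ has a finite, nonzero number of lattice points, so it is bounded.

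Now assume $\langle\alpha_i,\lambda_k\rangle>0$ for $i\notin J_k$, and extend all tropical maps to real coordinates. Consider
\[
Q_k=\{y\in(L^{w_{J_k}})^t_{\mathbb R}\mid\Phi_{BK}^t(\lambda_k,y)\geqslant0\}.
\]
By Lemma \ref{mono}(d), $(\Phi^l)^t(\lambda_k,y)>0$ for $y$ near $0$. For $a=(2\rho^\vee)(\epsilon)$, the monomial rescaling $y\mapsto w_{J_k}(a)\,y\,a^{-1}$ multiplies $\Phi^r$ by $\epsilon^2$. So there are points $y$ arbitrarily near $0$ with $(\Phi^r)^t(y)>0$. Hence $Q_k$ has nonempty interior.

Iterating Theorem \ref{split} gives a piecewise linear homeomorphism of the ambient spaces that carries $\prod_kQ_k$ onto
\[
\{(c,y)\mid\ov\Delta^t(\bm\lambda,c)\geqslant0,\ \Phi_{BK}^t(\hw^t(\bm\lambda,c),y)\geqslant0\}.
\]
This set therefore has nonempty interior. Each of its rational points has $c\in P_{\bm\lambda}$, by Lemma \ref{irred} after clearing denominators. Since $P_{\bm\lambda}$ is closed, it has nonempty interior too. The asymptotic formula is the count of lattice points in $NP_{\bm\lambda}$.
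\end{proof}

\begin{proof}[Proof of Proposition \ref{nogo}]
Graded isomorphisms exist by Main Theorem \ref{main2}. Suppose that $G$ is not a torus and that graded isomorphisms $\psi$ have been chosen compatibly with the associators. Let $\bm H=\bm Z_\emptyset$. Choose $V=V_\lambda$ with $\dim V>1$, and write $V^*=V_{\lambda^*}$.

There is a unique point $a\in\cT(\bm H\star\bm H)$ over $(\lambda,\lambda^*)$ of highest weight $0$. There is also a unique point $b\in\cT((\bm H\star\bm H)\star\bm H)$ over $(a,\lambda)$. The composite $(\psi\otimes\id)\psi$ maps $V_b$ onto $(V\otimes V^*)^{G^\vee}\otimes V$.

The associator preserves the labels of the three factors. So it sends $b$ to a point over $(\lambda,a')$, for some $a'\in\cT(\bm H\star\bm H)$ over $(\lambda^*,\lambda)$. Compatibility then gives
\[
(V\otimes V^*)^{G^\vee}\otimes V\subset V\otimes V',
\]
where $V'=\psi(V_{a'})$ is an irreducible submodule of $V^*\otimes V$. Let $\{v_k\}$ be a basis of $V$. The left side contains $\sum_kv_k\otimes v_k^*\otimes v$ for every $v\in V$, so $V'$ contains every $v_k^*\otimes v$. Thus $V'=V^*\otimes V$, which is reducible. This is a contradiction.
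\end{proof}

\end{document}
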